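\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbf{N}}
\DeclareMathOperator{\tr}{tr}

\title[The density threshold for totally cyclic orientations]{The density threshold for totally cyclic orientations via random splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a connected bridgeless graph with $n$ vertices and at least $2.3(n-1)$ edges has at least as many totally cyclic orientations as spanning trees, and that this is false with $2.291$ in place of $2.3$. The upper bound improves the constants $4$ of Thomassen and $2.55$ of V\'ali, and is obtained by splitting off a vertex at random.
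\end{abstract}

\maketitle

\section{Introduction}

Several enumerative invariants of a graph can be read off a polytope. A connected graph $G$ determines a lattice zonotope in $H^1(G,\RR)$, the image of the cube $[0,1]^{E(G)}$. A generic translate of this zonotope contains $\tau(G)$ lattice points, where $\tau(G)$ is the number of spanning trees. If $G$ has no bridges, its vertices correspond to the \emph{totally cyclic orientations}, those in which every edge lies on a directed cycle; see \cite{GZ}. We denote their number by $c(G)$, and the number of acyclic orientations by $a(G)$. In terms of the Tutte polynomial,
\[
\tau(G)=T_G(1,1),\qquad c(G)=T_G(0,2),\qquad a(G)=T_G(2,0).
\]

Comparing these numbers is a difficult matter. Merino and Welsh \cite{MW} conjectured in 1999 that $\tau(G)\le\max\{a(G),c(G)\}$ for every graph without loops and bridges, and the conjecture is still open. Thomassen \cite{Th} showed that $\tau(G)\le c(G)$ as soon as $G$ has enough edges per vertex. In this paper we determine how many edges are needed, with an error of less than $0.4\%$.

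\subsection{The density threshold}
Throughout, graphs may have loops and parallel edges, and $n$ and $m$ denote the numbers of vertices and edges of $G$.

\begin{defn}
The \textbf{density threshold} $\rho^*$ is the supremum of $m/(n-1)$ over all connected bridgeless graphs $G$ with $c(G)<\tau(G)$.
\end{defn}

\begin{exa}
Planar duality exchanges $a$ and $c$ and preserves the condition $m=2(n-1)$, so one might expect $\rho^*=2$. Series--parallel graphs already rule this out; cf.\ \cite{NR}. If two vertices are joined by three edges and ten paths of length two, then $\tau=2^{13}$, $c=2^{13}-2$ and $m/(n-1)=23/11$.
\end{exa}

Thomassen's theorem gives the constant $4$, and V\'ali \cite[Theorem 3]{Va} recently proved that $\rho^*\le 2.55$. To state our result, set
\[
A=\log\frac{127\cdot 48^3}{8\cdot 7^7}=0.75697\ldots,\qquad
B=\log\frac{15^{15}}{2(1-2^{-15})\,224^7}=2.04611\ldots,
\]
and
\[
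\rho_0=\frac{16A+4B}{9A+B}=2.29103\ldots
\]

\begin{thm}[Density threshold]\label{thm:main}
We have $\rho_0\le\rho^*\le 2.3$.
\end{thm}

\begin{proof}
Combine Theorems \ref{thm:upper} and \ref{thm:lower} below.
\end{proof}

\subsection{An exponential inequality and almost extremal graphs}
The upper bound comes from an inequality which holds at every density.

\begin{thm}[Exponential inequality]\label{thm:upper}
Let $z=1.5575$ and $b=2.7705$. Every connected bridgeless graph satisfies
\begin{equation}\label{eq:main}
c(G)\ \ge\ z^{m}\,b^{1-n}\,\tau(G)\ \ge\ z^{\,m-2.3(n-1)}\,\tau(G).
\end{equation}
In particular, $c(G)\ge\tau(G)$ whenever $m\ge 2.3(n-1)$.
\end{thm}

V\'ali also proved that a connected loopless bridgeless graph with $m\le1.64(n-1)$ has $a(G)\ge\tau(G)$; see \cite[Theorem 3]{Va}. We deduce the following.

\begin{cor}
A connected counterexample to the Merino--Welsh conjecture must satisfy $1.64(n-1)<m<2.3(n-1)$.
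\end{cor}

The graphs which give the lower bound are not homogeneous. They are built from $8$-regular graphs, which supply edges, and from subdivided $16$-regular graphs, which supply spanning trees.

\begin{thm}[Dense graphs with few orientations]\label{thm:lower}
For every $\rho<\rho_0$ there are connected bridgeless graphs of arbitrarily large girth with $m>\rho(n-1)$ and $c(G)<\tau(G)$.
\end{thm}

The exponential rate in \eqref{eq:main} is also close to optimal. For $m\ge4(n-1)$ it gives $c(G)/\tau(G)\ge 2.123^{\,n-1}$, and by Proposition \ref{prop:girth} the base cannot be raised above $e^A=2.1318\ldots$

\subsection{Strategy}
We consider a counterexample to \eqref{eq:main} with the fewest edges. The constants satisfy $b\ge z+z^2/2$, which excludes edge cuts of size two. Deletion and contraction then show that the graph is $5$-edge-connected, and that each edge lies in a uniform spanning tree with probability greater than $0.22$. Since these probabilities add up to $n-1$, some vertex $v$ has degree $d\le 8$ and expected degree less than $2$ in the tree.

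We remove $v$ and join its neighbours by a random matching, suitably corrected when $d$ is odd. The effect on $c$ is controlled by an expansion with non-negative coefficients over the partitions of the $d$ edges at $v$. The effect on $\tau$ is computed exactly, using the irreducibility of the exterior powers of the standard representation of $\mathfrak S_d$. What is left is an inequality for four cubic polynomials in one variable, which can be checked by hand.

\subsection{Related work}
Conde and Merino \cite{CM} proposed the stronger inequality $a(G)c(G)\ge\tau(G)^2$. It fails for matroids \cite{BCCP}. It holds for series--parallel graphs by Noble and Royle \cite{NR}, for graphs of minimum degree at least three by Chen \cite{Ch}, and for simple graphs by da Fonseca and Goyal \cite{FG}. These results do not say which of $a(G)$ and $c(G)$ exceeds $\tau(G)$, and they leave out general graphs with both parallel edges and vertices of degree two.

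The scheme of our induction is due to \cite{Ch,FG}: one bounds edge probabilities in a minimal counterexample, and compares local replacements on a fixed exterior. Comparisons indexed by partitions of the terminals appear already in Ok's thesis \cite{Ok}. Random matchings, cones of exteriors and averaged principal minors are all used in \cite{FG}, and Lemma \ref{lem:cut} is taken from there. The ingredients specific to the present proof are the weight $z^mb^{1-n}$, the correction in odd degree, and the use of a signed count on disconnected graphs, which makes the comparison of orientations very short.

We do not determine the exact value of $\rho^*$, and we do not settle the Merino--Welsh conjecture. Theorem \ref{thm:lower} shows that the range in which the conjecture follows from the density and from $c(G)$ alone is now almost exhausted.

\begin{quest}
Is $\rho^*=\rho_0$?
\end{quest}

\subsection{Outline}
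The upper bound is prepared in \S\ref{sec:orient}--\S\ref{sec:minimal}, and the lower bound in \S\ref{sec:girth}.
\begin{itemize}
\item In \S\ref{sec:notation} we collect conventions and introduce the signed count.
\item In \S\ref{sec:orient} we compare the totally cyclic orientations of a graph with those of its random splitting; see Proposition \ref{prop:orient}.
\item In \S\ref{sec:trees} we do the same for spanning trees; see Proposition \ref{prop:trees}.
\item In \S\ref{sec:minimal} we find a suitable vertex in a minimal counterexample.
\item In \S\ref{sec:girth} we estimate $c/\tau$ for regular graphs of large girth.
\item In \S\ref{sec:proofs} we prove Theorems \ref{thm:upper} and \ref{thm:lower}.
\end{itemize}

\section{Notation}\label{sec:notation}

\subsection{Graphs}
A \textbf{cut} is the set of edges between a non-empty proper subset of the vertices and its complement. We write $G\setminus e$ and $G/e$ for deletion and contraction, which agree if $e$ is a loop. Loops and parallel edges created by an identification of vertices are always retained. A loop has two orientations, so it doubles $c$. We have $c(G)=0$ if $G$ has a bridge. If $e$ is neither a loop nor a bridge, then
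\begin{equation}\label{eq:dc}
c(G)=c(G\setminus e)+c(G/e),\qquad \tau(G)=\tau(G\setminus e)+\tau(G/e).
\end{equation}

Let $G$ be connected and loopless. Then $p_e=\tau(G/e)/\tau(G)$ is the probability that $e$ lies in a uniform spanning tree. For a vertex $v$ we set $\mu_v=\sum_{e\ni v}p_e$. Every spanning tree has $n-1$ edges, so
\begin{equation}\label{eq:foster}
\sum_v\mu_v=2(n-1).
\end{equation}

\subsection{The signed count}

\begin{defn}
For $Y\subseteq E(G)$, let $k(Y)$ be the number of components of the spanning subgraph with edge set $Y$. The \textbf{signed count} of $G$ is
\[
P(G)=2^{-m}\sum_{Y\subseteq E(G)}(-1)^{k(Y)-1}.
\]
\end{defn}

By Las Vergnas' formula $c(G)=T_G(0,2)$ \cite{LV}, a graph with $k$ components has $P(G)=(-1)^{k-1}2^{-m}c(G)$. In particular, $P(G)=2^{-m}c(G)$ for connected graphs. Moreover $P$ vanishes on graphs with a bridge, ignores loops, and changes sign when an isolated vertex is added. By definition, for \emph{every} edge $e$ we have
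\begin{equation}\label{eq:dcP}
P(G)=\tfrac12P(G\setminus e)+\tfrac12P(G/e).
\end{equation}
It follows that subdividing an edge divides $P$ by $2$. Two vertices joined by $j\ge0$ edges have signed count $1-2^{1-j}$.

\subsection{Terminals and gluing}
Write $[d]=\{1,\dots,d\}$.

\begin{defn}
A \textbf{graph with $d$ terminals} is a graph $F$ with a map $x\colon[d]\to V(F)$, not necessarily injective. Let $N$ be a graph whose vertex set contains $[d]$.
\begin{itemize}
\item $F\cup N$ is obtained from the disjoint union of $F$ and $N$ by identifying $i$ with $x(i)$ for all $i\in[d]$.
\item For a partition $\pi$ of $[d]$, the graph $N/\pi$ is obtained from $N$ by identifying the elements of each block of $\pi$.
\end{itemize}
\end{defn}

We denote by $S_d$ the star with set of leaves $[d]$. Let $v$ be a vertex of a loopless graph $G$, with incident edges $e_1,\dots,e_d$. Then $G=F\cup S_d$, where $F=G-v$ and $x(i)$ is the other end of $e_i$.

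\section{Totally cyclic orientations and partitions}\label{sec:orient}

\subsection{Edges in small cuts}
The next lemma is \cite[Lemma 2.1(b)]{FG}; see also \cite[Lemma 6]{Ch}. We include a proof. For $k\ge2$ set
\[
\theta_k=\frac{2^{k-2}-1}{2^{k-1}-1}.
\]
The sequence $\theta_k$ is increasing and bounded by $1/2$.

\begin{lem}\label{lem:cut}
Let $G$ be connected, and let $e$ be an edge which is not a bridge and lies in a cut $K$ of size $k$. Then $c(G\setminus e)\le\theta_k\,c(G)$.
\end{lem}

\begin{proof}
By \eqref{eq:dc}, the claim is equivalent to
\[
c(G\setminus e)\le(1-2^{2-k})\,c(G/e).
\]
We argue by induction on $m$. Replacing $K$ with a smaller cut through $e$, we may assume that both sides of $K$ are connected. If $K=E(G)$, then $G$ consists of $k$ parallel edges, and both sides of the inequality equal $2^{k-1}-2$.

Otherwise choose an edge $f\notin K$. If $f$ is a loop, deleting it divides both sides by $2$. If $f$ is a bridge of $G\setminus e$, the left side vanishes. In the remaining case, $f$ is not a bridge of $G\setminus e$ or of $G/e$. It is not a loop of either, since the edges parallel to $e$ lie in $K$. The graphs $G\setminus f$ and $G/f$ satisfy the hypotheses, with the same $e$ and $K$. Adding their inequalities and using \eqref{eq:dc} gives the claim.
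\end{proof}

\subsection{A positive expansion}

\begin{lem}\label{lem:cone}
Let $F$ be a graph with $d$ terminals such that every component of $F$ contains a terminal. There are numbers $\gamma_\pi\ge0$, indexed by the partitions $\pi$ of $[d]$, such that
\[
P(F\cup N)=\sum_\pi\gamma_\pi\,P(N/\pi)
\]
for every graph $N$ whose vertex set contains $[d]$.
\end{lem}

\begin{proof}
We use induction on the number of edges of $F$. If there are none, then $F\cup N=N/\pi$, where $\pi$ is the partition into fibres of $x$. Otherwise let $e$ be an edge of $F$. If $F\setminus e$ has a component without terminals, then $e$ is a bridge of $F\cup N$ for every $N$, and we take all $\gamma_\pi=0$. If not, both $F\setminus e$ and $F/e$ satisfy the hypothesis, and we conclude by \eqref{eq:dcP}.
\end{proof}

\subsection{Random splittings}
Let $M_d$ be a graph on $[d]$ consisting of $\lfloor d/2\rfloor$ disjoint edges. For odd $d\ge3$, let $M_d^+$ be a graph on $[d]$ whose components are a path with two edges and $(d-3)/2$ single edges. In odd degree each of these graphs has one \textbf{special vertex}, of degree $0$ in $M_d$ and of degree $2$ in $M_d^+$. All other vertices have degree $1$.

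\begin{defn}
The \textbf{random splitting} $\NN_d$ is the following random graph on $[d]$. If $d$ is even, take $M_d$. If $d$ is odd, take $M_d$ or $M_d^+$ with probability $1/2$ each. Then relabel the vertices by a uniformly random permutation.
\end{defn}

\begin{prop}\label{prop:orient}
Let $5\le d\le8$, and let $F$ be a connected graph with $d$ terminals. Then
\[
P(F\cup S_d)\ \ge\ (1-2^{1-d})\ \EE\,P(F\cup\NN_d).
\]
\end{prop}

\begin{proof}
Let $\pi$ be a partition of $[d]$ with block sizes $\lambda=(\lambda_1,\dots,\lambda_k)$, and set
\[
s(\lambda)=P(S_d/\pi)=\prod_i(1-2^{1-\lambda_i}),\qquad h(\lambda)=\EE\,P(\NN_d/\pi).
\]
We use the notation $h(\lambda)$ for all $d\ge2$. By Lemma \ref{lem:cone}, it suffices to show that $(1-2^{1-d})h(\lambda)\le s(\lambda)$. If $k=1$, then $h(\lambda)=1$ and equality holds. Since $s(\lambda)\ge0$, it is enough to check that $h(\lambda)\le s(\lambda)$ when $k\ge2$.

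\emph{Even $d$.} A block of size $1$ gives a bridge, so in that case $h(\lambda)=s(\lambda)=0$. Consider a block of size $2$. With probability $1/(d-1)$ its two points are matched together, and it becomes a component with one vertex. Otherwise it becomes a vertex subdividing an edge. In both cases the resulting matching of the other $d-2$ points is uniform. Hence
\[
h(\lambda',2)=\Big(-\frac1{d-1}+\frac{d-2}{2(d-1)}\Big)h(\lambda')=\frac{d-4}{2(d-1)}\,h(\lambda').
\]
In particular $h(2,2)=0$. Sorting the matchings by the number of edges between the two blocks, we also get
\[
h(3,3)=\frac6{15}\cdot\frac34,\qquad h(5,3)=\frac{60}{105}\cdot\frac34,\qquad
h(4,4)=\frac{24\cdot\frac78+72\cdot\frac12-9}{105}.
\]
This gives the entries with $d=6,8$ in Table \ref{tab:h}. Note that $h\ge0$ on all partitions of $4$ and of $6$.

\emph{Odd $d$, with a block of size $1$.} Write $\lambda=(\lambda',1)$. There is a bridge unless this block is the special vertex, which happens with probability $1/d$. It is then an isolated vertex or subdivides an edge, with equal probability, and the resulting matching of the other points is uniform. Therefore
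\[
h(\lambda)=\frac1{2d}\Big(-1+\frac12\Big)h(\lambda')\le0=s(\lambda).
\]

\emph{Odd $d$, with no block of size $1$.} Let $\lambda^{\pm i}$ be obtained from $\lambda$ by replacing $\lambda_i$ with $\lambda_i\pm1$. Condition on the special vertex being a given point $y$ of the $i$-th block. For $M_d$, the conditional expectation is $h(\lambda^{-i})$. For $M_d^+$, add a copy $y'$ of $y$ to the same block. The quotient graph is then that of a uniform perfect matching of $d+1$ points, conditioned not to contain the edge $yy'$. In an unconditioned matching this edge occurs with probability $1/d$, and given that it does, the expectation is $h(\lambda^{-i})$. So the conditional expectation for $M_d^+$ is $(d\,h(\lambda^{+i})-h(\lambda^{-i}))/(d-1)$. Altogether,
\[
h(\lambda)=\sum_i\frac{\lambda_i}{d}\cdot\frac{d\,h(\lambda^{+i})+(d-2)\,h(\lambda^{-i})}{2(d-1)}.
\]
This gives the entries with $d=5,7$ in Table \ref{tab:h}. In every column $h(\lambda)\le s(\lambda)$.
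\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccccc}
$\lambda$ & $(3,2)$ & $(4,2)$ & $(3,3)$ & $(2,2,2)$ & $(5,2)$ & $(4,3)$ & $(3,2,2)$\\ \hline
$h$ & $3/20$ & $1/5$ & $3/10$ & $0$ & $1/4$ & $51/140$ & $3/70$\\
$s$ & $3/8$ & $7/16$ & $9/16$ & $1/8$ & $15/32$ & $21/32$ & $3/16$
\end{tabular}

\bigskip
\begin{tabular}{c|cccccc}
$\lambda$ & $(6,2)$ & $(5,3)$ & $(4,4)$ & $(4,2,2)$ & $(3,3,2)$ & $(2,2,2,2)$\\ \hline
$h$ & $2/7$ & $3/7$ & $16/35$ & $2/35$ & $3/35$ & $0$\\
$s$ & $31/64$ & $45/64$ & $49/64$ & $7/32$ & $9/32$ & $1/16$
\end{tabular}
\bigskip
\caption{The partitions of $5,6,7,8$ with at least two parts and no part equal to $1$.}
\label{tab:h}
\end{table}

\section{Spanning trees and the standard representation}\label{sec:trees}

In this section $G=F\cup S_d$ is connected and loopless, and $v$ is the centre of the star. Let $\mathbf 1$ denote an all-ones vector. The subspace $U=\mathbf 1^\perp\subset\RR^d$ is the standard representation of $\mathfrak S_d$.

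\subsection{The matrix of a vertex}
Let $L_F$ be the Laplacian of $F$, and let $X$ be the $V(F)\times[d]$ matrix whose $i$-th column is the indicator vector of $x(i)$. Removing the row and column of $v$ from the Laplacian of $G$ gives the positive definite matrix
\[
L=L_F+XX^{\mathsf T},\qquad \det L=\tau(G).
\]
Set $R=X^{\mathsf T}L^{-1}X$. This is a positive semidefinite $d\times d$ matrix. By Cramer's rule and the matrix-tree theorem, $R_{ii}=p_{e_i}$. From $X^{\mathsf T}\mathbf 1=\mathbf 1$ and $L\mathbf 1=X\mathbf 1$ we get $R\mathbf 1=\mathbf 1$. Hence $R$ preserves $U$, and the eigenvalues $r_1,\dots,r_{d-1}$ of $R|_U$ satisfy
\begin{equation}\label{eq:trace}
r_i\ge0,\qquad r_1+\dots+r_{d-1}=\mu_v-1.
\end{equation}

\begin{lem}\label{lem:det}
For a graph $N$ on $[d]$ with Laplacian $L_N$, we have
\[
\tau(F\cup N)=\frac{\tau(G)}{d}\,\det\big((I+R(L_N-I))|_U\big).
\]
\end{lem}

\begin{proof}
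The Laplacian of $F\cup N$ is $L'=L_F+XL_NX^{\mathsf T}$. It is singular, and every entry of its adjugate equals $\tau(F\cup N)$. Let $J=\frac1d\mathbf 1\mathbf 1^{\mathsf T}$. The entries of $X\mathbf 1$ add up to $d$, so
\[
\det(L'+XJX^{\mathsf T})=d\,\tau(F\cup N).
\]
On the other hand, $L'+XJX^{\mathsf T}=L+X(L_N+J-I)X^{\mathsf T}$ has determinant
\[
\tau(G)\det\big(I+R(L_N+J-I)\big).
\]
Finally, $L_N+J-I$ annihilates $\mathbf 1$ and acts on $U$ as $L_N-I$.
\end{proof}

\subsection{Averaging over the symmetric group}
Define the symmetric means $t_k$ and the polynomial $Q_N$ by
\[
t_k=\binom{d-1}{k}^{-1}\sum_{i_1<\dots<i_k}r_{i_1}\cdots r_{i_k},
\qquad
Q_N(u)=\det\big((I+u(L_N-I))|_U\big),
\]
and write $Q_N(u)=\sum_kq_k(N)u^k$.

\begin{prop}\label{prop:trees}
For every graph $N$ on $[d]$,
\[
\frac1{d!}\sum_{\sigma\in\mathfrak S_d}\tau(F\cup\sigma N)=\frac{\tau(G)}d\sum_{k=0}^{d-1}q_k(N)\,t_k.
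\]
\end{prop}

\begin{proof}
We restrict all operators to $U$, and put $C=L_N-I$. Then
\[
\det(I+R\,\sigma C\sigma^{-1})=\sum_k\tr\big(\Lambda^kR\cdot\Lambda^k(\sigma C\sigma^{-1})\big).
\]
The representation $\Lambda^kU$ is absolutely irreducible for $0\le k\le d-1$; see \cite[Proposition 3.12]{FH}. By Schur's lemma, the average of $\Lambda^k(\sigma C\sigma^{-1})$ is the scalar $\tr(\Lambda^kC)/\binom{d-1}k$. Now $\tr(\Lambda^kC)=q_k(N)$ and $\tr(\Lambda^kR)=\binom{d-1}kt_k$, and we apply Lemma \ref{lem:det}.
\end{proof}

Put $\zeta=z/2=0.77875$, and define
\begin{align*}
\phi_5(t)&=\tfrac12(1-2t^2)+\tfrac\zeta2(1+2t-t^2-2t^3), & \phi_6(t)&=1+t-2t^2-2t^3,\\
\phi_7(t)&=\tfrac12(1-3t^2)+\tfrac\zeta2(1+2t-2t^2-4t^3), & \phi_8(t)&=1+t-3t^2-3t^3.
\end{align*}
These polynomials are concave for $t\ge0$.

\begin{cor}\label{cor:trees}
Suppose that $5\le d\le8$ and $\mu_v<2$, and set $t=(\mu_v-1)/(d-1)$. Then
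\[
\EE\big[\zeta^{|E(\NN_d)|}\,\tau(F\cup\NN_d)\big]\ \ge\ \frac{\zeta^{\lfloor d/2\rfloor}}{d}\,\phi_d(t)\,\tau(G).
\]
\end{cor}

\begin{proof}
The Laplacian spectra of a vertex, an edge and a path with two edges are $\{0\}$, $\{0,2\}$ and $\{0,1,3\}$. Restricting to $U$ removes one eigenvalue $0$. Therefore
\begin{align*}
Q_{M_5}&=(1-u^2)^2, & Q_{M_5^+}&=(1+2u)(1-u^2), & Q_{M_6}&=(1+u)(1-u^2)^2,\\
Q_{M_7}&=(1-u^2)^3, & Q_{M_7^+}&=(1+2u)(1-u^2)^2, & Q_{M_8}&=(1+u)(1-u^2)^3.
\end{align*}
By \eqref{eq:trace} we have $t_1=t$ and $0\le r_i<1$, so the sequence $t_k$ is non-negative and non-increasing. In each of the six cases, the terms with $k\ge4$ in Proposition \ref{prop:trees} thus have a non-negative sum. Indeed, the only such sums with a negative coefficient are $3t_4-t_6$ and $3t_4+3t_5-t_6-t_7$. Moreover $q_2,q_3\le0$, while $t_2\le t^2$ and $t_3\le t^3$ by Maclaurin's inequalities. Hence
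\[
\sum_kq_kt_k\ge1+q_1t+q_2t^2+q_3t^3.
\]
The claim follows, since $M_d$ has $\lfloor d/2\rfloor$ edges and $M_d^+$ has one more.
\end{proof}

\section{Minimal counterexamples}\label{sec:minimal}

For a connected graph $H$ set
\[
w(H)=z^{|E(H)|}\,b^{1-|V(H)|}\,\tau(H).
\]
In this section we suppose that $G$ is a connected bridgeless graph with $w(G)>c(G)$, and with as few edges as possible. It has at least one edge, since $w=c=1$ for a single vertex. It has no loops, since a loop multiplies $c$ by $2$ and $w$ by $z<2$.

\begin{lem}\label{lem:series}
For every edge $e$, the graph $G\setminus e$ is bridgeless.
\end{lem}

\begin{proof}
Suppose that $G\setminus e$ has $j\ge1$ bridges, and let $H$ be obtained from $G\setminus e$ by contracting them. Then $H$ is connected and bridgeless, and $\tau(H)=\tau(G\setminus e)$. By \eqref{eq:dc},
\[
c(G)=c(G/e),\qquad w(G)=\frac zb\,w(G/e)+z\Big(\frac zb\Big)^jw(H).
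\]
If $f$ is a bridge of $G\setminus e$, then $e$ is a bridge of $G\setminus f$, so $c(G)=c(G/f)$. The graph $G/f$ is again bridgeless, and the other bridges of $G\setminus e$ are bridges of $(G/f)\setminus e$. Repeating the argument, we find that $c(G)=c(H+e)$. A totally cyclic orientation of $H$ is strongly connected, so it extends to $H+e$ in two ways. Thus $c(H)\le c(G)/2$.

Applying minimality to $G/e$ and $H$, and using $z<b$, we obtain
\[
w(G)\le\frac{z+z^2/2}{b}\,c(G).
\]
This is a contradiction, because $z+z^2/2=2.770403125<b$.
\end{proof}

\begin{lem}\label{lem:prob}
If an edge $e$ lies in a cut of size $k$, then $k\ge5$ and $p_e>1-z\theta_k$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:series}, minimality applies to both $G\setminus e$ and $G/e$. Together with Lemma \ref{lem:cut}, this gives
\[
(1-p_e)\,w(G)=z\,w(G\setminus e)\le z\,c(G\setminus e)\le z\theta_k\,c(G)<z\theta_k\,w(G),
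\]
which is the second claim. If $k\le4$, then $c(G\setminus e)\le\frac37c(G)$. Since $z>z/b$, it follows that
\[
w(G)\le z\,c(G\setminus e)+\frac zb\,c(G/e)\le\Big(\frac{3z}7+\frac{4z}{7b}\Big)c(G)<0.99\,c(G),
\]
a contradiction.
\end{proof}

\begin{prop}\label{prop:vertex}
There is a vertex $v$ of degree $d\in\{5,6,7,8\}$ such that $G-v$ is connected and bridgeless, and
\[
d(1-z\theta_d)<\mu_v<2.
\]
\end{prop}

\begin{proof}
By \eqref{eq:foster} there is a vertex $v$ with $\mu_v<2$. Its $d$ edges form a cut, so $d\ge5$ and $\mu_v>d(1-z\theta_d)$ by Lemma \ref{lem:prob}. We have $9(1-z\theta_9)>2.01$ and $10(1-z/2)>2.21$. Hence $d\le8$.

The rest of the argument is as in \cite[Lemma 3.1]{FG}. Each component of $G-v$ receives at least five edges from $v$, so $G-v$ is connected. If it had a bridge, each side would receive at least four edges from $v$. Then $d=8$, and every edge at $v$ would lie in a cut of size $5$. This would give $\mu_v>8(1-z\theta_5)>2.18$.
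\end{proof}

\section{Regular graphs of large girth}\label{sec:girth}

For every $d\ge3$ there are connected $d$-regular graphs of arbitrarily large girth \cite{ES}. By a theorem of McKay \cite{Mc} (see also \cite{Ly}), along any sequence of such graphs $H$ with girth tending to infinity we have
\begin{equation}\label{eq:mckay}
\tau(H)^{1/|V(H)|}\longrightarrow\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}.
\end{equation}
We need an upper bound for $c(H)$ which takes sources and sinks into account.

\begin{lem}\label{lem:sinks}
Let $H$ be a $d$-regular graph with $n$ vertices and girth $g$, where $d,g\ge3$. Then
\[
c(H)\le\big(2^{d/2}(1-2^{1-d})\big)^n\exp\big(3n(2/3)^{g-1}\big).
\]
\end{lem}

\begin{proof}
Orient $H$ uniformly at random. For an edge $e$ at $v$, let $\epsilon_{v,e}=1$ if $e$ leaves $v$, and $\epsilon_{v,e}=-1$ otherwise. Put $\eta=1/(2^{d-1}-1)$. The indicator of the event that $v$ is neither a source nor a sink is
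\[
1-\prod_{e\ni v}\frac{1+\epsilon_{v,e}}2-\prod_{e\ni v}\frac{1-\epsilon_{v,e}}2
=(1-2^{1-d})\Big(1-\eta\sum_S\prod_{e\in S}\epsilon_{v,e}\Big),
\]
where $S$ runs over the non-empty sets of edges at $v$ of even size. Multiply over all $v$ and expand. A monomial has expectation zero unless every edge is chosen by both of its ends or by neither. In that case the chosen edges form a subgraph $Y$ with even degrees, which we take without isolated vertices. A totally cyclic orientation has no sources or sinks, so
\[
\frac{c(H)}{2^{dn/2}(1-2^{1-d})^n}\le\sum_Y\eta^{|V(Y)|}\le\exp\Big(\sum_{Y\ne\emptyset\text{ connected}}\eta^{|V(Y)|}\Big).
\]

A connected $Y$ through a given vertex can be explored one vertex at a time, by listing the edges of $Y$ at each vertex reached. There are $1/\eta$ choices at the first vertex. At each later vertex there are at most $2^{d-2}$, since one edge is already known. A non-empty $Y$ contains a cycle, so it has at least $g$ vertices. As $2^{d-2}\eta\le2/3$, the last sum is at most
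\[
n\sum_{k\ge g}(2^{d-2}\eta)^{k-1}\le3n(2/3)^{g-1}.\qedhere
\]
\end{proof}

Let $\widetilde H$ be the graph obtained by subdividing every edge of $H$ once.

\begin{prop}\label{prop:girth}
Let $H$ run through a sequence of connected $d$-regular graphs with girth tending to infinity.
\begin{enumerate}
\item If $d=8$, then $\log\big(c(H)/\tau(H)\big)\le(A+o(1))\,|V(H)|$.
\item If $d=16$, then $\log\big(c(\widetilde H)/\tau(\widetilde H)\big)\le(-B+o(1))\,|V(H)|$.
\end{enumerate}
\end{prop}

\begin{proof}
For $d=8$, the limit in \eqref{eq:mckay} is $7^7/48^3$, and the base in Lemma \ref{lem:sinks} is $127/8$. For $d=16$ they are $15^{15}/224^7$ and $2^8(1-2^{-15})$. In the second case we also use
\[
c(\widetilde H)=c(H),\qquad \tau(\widetilde H)=2^{|E(H)|-|V(H)|+1}\tau(H)=2^{7|V(H)|+1}\tau(H).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:upper} and \ref{thm:lower}}\label{sec:proofs}

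\begin{proof}[Proof of Theorem \ref{thm:upper}]
The second inequality in \eqref{eq:main} holds because
\[
\log b<1.01903<1.01908<2.3\log z.
\]
Suppose that the first one fails. Let $G$ be as in \S\ref{sec:minimal}, and let $v$ and $d$ be given by Proposition \ref{prop:vertex}. Write $G=F\cup S_d$ with $F=G-v$, and put $t=(\mu_v-1)/(d-1)$.

Let $N$ be a value of $\NN_d$. Since $F$ is connected and bridgeless, so is $F\cup N$. It has $n-1$ vertices and $m-d+|E(N)|<m$ edges. By minimality,
\[
P(F\cup N)\ge\zeta^{\,m-d+|E(N)|}\,b^{2-n}\,\tau(F\cup N).
\]
Proposition \ref{prop:orient} and Corollary \ref{cor:trees} now give
\begin{align*}
2^{-m}c(G)=P(G)&\ge(1-2^{1-d})\,\zeta^{m-d}\,b^{2-n}\ \EE\big[\zeta^{|E(\NN_d)|}\tau(F\cup\NN_d)\big]\\
&\ge\frac{\phi_d(t)}{K_d}\cdot2^{-m}w(G),
\qquad\text{where}\quad K_d=\frac{d\,\zeta^{\lceil d/2\rceil}}{b\,(1-2^{1-d})}.
\end{align*}
To reach a contradiction it remains to show that $\phi_d(t)>K_d$.

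By Proposition \ref{prop:vertex},
\[
\alpha_d\le\frac{d(1-z\theta_d)-1}{d-1}<t<\frac1{d-1},
\]
with $\alpha_d$ as in Table \ref{tab:final}. The table shows that $\phi_d>K_d$ at both ends of the interval $[\alpha_d,1/(d-1)]$. Since $\phi_d$ is concave there, $\phi_d(t)>K_d$. Thus $c(G)>w(G)$, contrary to the choice of $G$.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc|cc|c}
$d$ & $\theta_d$ & $\alpha_d$ & $\phi_d(\alpha_d)\ge$ & $\phi_d\big(\tfrac1{d-1}\big)\ge$ & $K_d\le$\\ \hline
$5$ & $7/15$ & $0.0910$ & $0.9481$ & $0.9850$ & $0.9092$\\
$6$ & $15/31$ & $0.0950$ & $1.0752$ & $1.1040$ & $1.0558$\\
$7$ & $31/63$ & $0.1058$ & $0.9444$ & $0.9486$ & $0.9441$\\
$8$ & $63/127$ & $0.1170$ & $1.0711$ & $1.0728$ & $1.0704$
\end{tabular}
\bigskip
\caption{The final comparison. Here $\zeta^3=0.472274\ldots$ and $\zeta^4=0.367783\ldots$}
\label{tab:final}
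\end{table}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The function $(4\xi+16)/(\xi+9)$ is continuous and equals $\rho_0$ at $\xi=B/A$. Given $\rho<\rho_0$, we can therefore choose a positive rational number $\xi<B/A$, and then $\varepsilon>0$, such that
\[
\frac{4\xi+16}{\xi+9}>\rho,\qquad \xi(A+\varepsilon)<B-\varepsilon.
\]
By Proposition \ref{prop:girth} there are a connected $8$-regular graph $H_1$ and a connected $16$-regular graph $H_2$, with $n_1$ and $n_2$ vertices and girth as large as we wish, such that
\[
\log\frac{c(H_1)}{\tau(H_1)}\le(A+\varepsilon)n_1,\qquad
\log\frac{c(\widetilde H_2)}{\tau(\widetilde H_2)}\le-(B-\varepsilon)n_2.
\]
Both $H_1$ and $\widetilde H_2$ are bridgeless, since all their degrees are even. The graph $H_1$ has $4n_1$ edges, while $\widetilde H_2$ has $9n_2$ vertices and $16n_2$ edges.

Choose positive integers $i,j$ with $in_1=\xi jn_2$. Let $G$ be obtained by gluing $i$ copies of $H_1$ and $j$ copies of $\widetilde H_2$ at a single vertex. This creates no bridges and no new cycles, and both $c$ and $\tau$ are multiplicative under the operation. Hence
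\[
\log\frac{c(G)}{\tau(G)}\le jn_2\big(\xi(A+\varepsilon)-(B-\varepsilon)\big)<0,
\]
whereas
\[
\frac m{n-1}=\frac{4in_1+16jn_2}{i(n_1-1)+j(9n_2-1)}>\frac{4\xi+16}{\xi+9}>\rho.\qedhere
\]
\end{proof}

\end{document}
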